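# Rényi divergence and the central limit theorem for Student's statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For populations with finite entropy, we show that self-normalized sums converge to the normal law in relative entropy whenever they converge to it weakly. For populations with a density in some $L^r$, $r>1$, we characterize convergence in Rényi divergence of every finite order. A similar criterion describes the approximation of Student's statistic by Student's law. The variance is allowed to be infinite.

## 1. Introduction

For random variables $Y$ and $Y'$ with densities $f$ and $g$, the relative entropy and the Rényi divergence of order $\alpha>1$ are
$$D(Y\|Y')=\int f\log\frac fg,\qquad D_\alpha(Y\|Y')=\frac1{\alpha-1}\log\int f^\alpha g^{1-\alpha}.$$
Convergence in $D$ implies convergence in total variation, and $D_\alpha\ge D$. The Rényi divergence also controls rare events. With $\beta=\alpha/(\alpha-1)$, Hölder's inequality gives
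$$\mathbb P\{Y\in B\}\le e^{D_\alpha(Y\|Y')/\beta}\,\mathbb P\{Y'\in B\}^{1/\beta}$$
for all Borel sets $B$.

Let $X,X_1,X_2,\dots$ be i.i.d. with density $p$, and let $Z$ have the standard normal density $\varphi$. Put
$$S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad W_n=\frac{S_n}{V_n},\qquad T_n=W_n\sqrt{\frac{n-1}{n-W_n^2}}.$$
Here $T_n$ is Student's statistic. For a centered normal population it is distributed as Student's variable $\tau_{n-1}$ with $n-1$ degrees of freedom.

Under non-random normalization, convergence in these distances is well understood. Let $\mathbb EX=0$ and $\mathbb EX^2=1$. Barron [B] proved that $D(S_n/\sqrt n\,\|Z)\to0$ as soon as this quantity is finite for some $n$. Bobkov, Chistyakov and Götze [B-C-G2] showed that for $D_\alpha$ the necessary and sufficient additional requirement is
$$\mathbb E\,e^{tX}<e^{\beta t^2/2}\qquad(t\ne0).\tag{1.1}$$
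The infinite order and lattice summands are treated in [B-G] and [F-L]. Thus relative entropy requires a finite variance, and Rényi divergence requires Gaussian tails.

Self-normalization is known to weaken moment assumptions, going back to Efron [E] and to Logan, Mallows, Rice and Shepp [L-M-R-S]. Write $X\in\mathcal N$ if $\mathbb EX=0$ and $X$ belongs to the domain of attraction of the normal law. Giné, Götze and Mason [G-G-M] proved that
$$W_n\Rightarrow Z\quad\text{if and only if}\quad X\in\mathcal N,\tag{1.2}$$
and Shao [Sh] found the large deviation rate of $W_n$ without moment conditions. Local and entropic limit theorems for $W_n$, with expansions, were obtained by Beckedorf and Rohde [B-R] under moment and smoothness assumptions.

To our knowledge, it has remained open whether (1.2) holds in relative entropy, and which condition replaces (1.1). The first theorem answers the first question.

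**Theorem 1.1.** *Let $\int p\log^+p<\infty$. The following are equivalent:*

*a) $X\in\mathcal N$;*

*b) $D(W_n\|Z)\to0$;*

*c) $D(T_n\|\tau_{n-1})\to0$.*

For the second question, the variance in (1.1) has to be replaced by $X^2$ and moved inside the expectation.

**Theorem 1.2.** *Let $p\in L^r$ for some $r>1$, and let $1<\alpha<\infty$, $\beta=\alpha/(\alpha-1)$. Then $D_\alpha(W_n\|Z)\to0$ if and only if $X\in\mathcal N$ and*
$$\mathbb E\,e^{tX-\beta t^2X^2/2}<1\qquad\text{for all }t\ne0.\tag{1.3}$$

Every symmetric density satisfies (1.3) for all $\beta>1$. The case $\alpha=2$ describes convergence in Pearson's $\chi^2$-distance. When the reference is Student's law, a second parameter enters.

**Theorem 1.3.** *In the setting of Theorem 1.2, suppose also that $|x|p(x)$ is bounded. Then $D_\alpha(T_n\|\tau_{n-1})\to0$ if and only if $X\in\mathcal N$ and*
$$\mathbb E\,e^{-(\sigma-tX)^2/(2\beta)}<(\sigma\sqrt e)^{-1/\beta}\qquad\text{for all }\sigma\ge1,\ t\ne0.\tag{1.4}$$

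At $\sigma=1$, condition (1.4) reduces to (1.3). The regularity assumptions hold for all bounded unimodal densities. The proofs rest on a local limit theorem with a Gaussian weight.

**Theorem 1.4.** *Let $X\in\mathcal N$ and $p\in L^r$ for some $r>1$. The numbers $\beta>1$ satisfying (1.3) form a non-empty open half-line. For large $n$, the variable $W_n$ has a continuous density $f_n$, and for every such $\beta$,*
$$\sup_{w\in\mathbb R}\ e^{w^2/(2\beta)}\,|f_n(w)-\varphi(w)|\to0.$$

In particular, for such populations weak convergence implies convergence in $D_\alpha$ for some $\alpha>1$. We do not claim that the regularity assumptions on $p$ are necessary. Rates of convergence and the order $\alpha=\infty$ are not considered.

Several tools are borrowed. Integration of $e^{tS_n-\beta t^2V_n^2/2}$ over $t$ is the method of mixtures, cf. [P-K-L]. Integrability of a power of the characteristic function of $(X,X^2)$ was used for Student's statistic in [J-S-Z]. As in [B-C-G2], we combine a local limit theorem with a cruder pointwise bound which loses a power of $n$. The separation of a bounded part of $p$ follows [B-C-G1].

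The main difficulty is that, without moments, no power of $n$ may be lost in the central zone. We overcome it by showing that the density of $W_n$ is uniformly smooth, up to an exponentially small error, on each dyadic scale of $V_n$.

The material is arranged in two parts.

PART I: The joint distribution of $S_n$ and $V_n$

2. Background
3. Gaussian moments of self-normalized sums
4. A preliminary pointwise bound
5. Smoothness on dyadic scales

PART II: Limit theorems

6. Non-uniform local limit theorem
7. Convergence in relative entropy
8. Necessity part in Theorems 1.2–1.3
9. Sufficiency part in Theorems 1.2–1.3
10. Examples and counter-examples

# Part I: The joint distribution of $S_n$ and $V_n$

## 2. Background

Throughout Part I, $X\in\mathcal N$ and $n$ is sufficiently large. Positive constants $c,C$ may depend on the law of $X$ and on fixed parameters, but not on $n$, $w$, $\lambda$ or $h$.

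The function $\ell(x)=\mathbb EX^21_{\{|X|\le x\}}$ is slowly varying, and
$$x^2\,\mathbb P\{|X|>x\}+x\,\mathbb E|X|1_{\{|X|>x\}}+x^{-1}\mathbb E|X|^31_{\{|X|\le x\}}=o(\ell(x))\tag{2.1}$$
as $x\to\infty$. Choose $b=b_n$ with $n\ell(b)\sim b^2$. Then $b_n=n^{1/2+o(1)}$, $b_{n+1}/b_n\to1$, and
$$(S_n/b,\ V_n/b)\Rightarrow(Z,1).\tag{2.2}$$
These facts are classical, cf. [G-G-M], [C-S-W]. Potter's bounds ([B-G-T], Theorem 1.5.6) and (2.1) give, for small $\delta>0$,
$$nt^2\ell(1/|t|)\ge c\,|t|b\qquad(1/b\le|t|\le\delta),\tag{2.3}$$
$$n\,\mathbb E\min(t^2X^2,1)\le C(|t|b)^{7/4}\qquad(|t|\le1/b).\tag{2.4}$$

Let $\chi(u,v)=\mathbb E\,e^{iuX+ivX^2}$.

**Lemma 2.1.** *For small $\delta>0$, we have $|\chi(u,v)|^n\le e^{-c|u|b}$ whenever $1/b\le|u|\le\delta$ and $|v|\le u^2$.*

**Proof.** We have $1-|\chi|^2=\mathbb E(1-\cos Y)$, where $Y=(X_1-X_2)(u+v(X_1+X_2))$. Put $x=1/(4|u|)$. On the event $F=\{|X_1|,|X_2|\le x\}$,
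$$\tfrac12|u|\,|X_1-X_2|\le|Y|\le\tfrac34,$$
so that $1-\cos Y\ge u^2(X_1-X_2)^2/12$. Since $\mathbb EX=0$,
$$\mathbb E[(X_1-X_2)^2;F]=2\ell(x)\,\mathbb P\{|X|\le x\}-2\big(\mathbb EX1_{\{|X|\le x\}}\big)^2\ge\ell(x)$$
for large $x$. Now use slow variation and (2.3). ∎

To treat all the theorems together, fix a Borel set $A$ such that
$$\mathbb P\{X\in A\}>0,\qquad p1_A\in L^r\ \text{ for some }r\in(1,2].\tag{2.5}$$
We take $A=\mathbb R$ in Theorems 1.2–1.4, and $A=\{p\le M\}$ in Theorem 1.1. Put $r'=r/(r-1)$, fix an integer $m\ge3r'$, and let $\chi_A(u,v)=\mathbb E[e^{iuX+ivX^2};X\in A]$.

**Lemma 2.2.** *The function $\chi_A^m$ is integrable on $\mathbb R^2$. The distribution of $(S_m,V_m^2)$ restricted to the event $\{X_1,\dots,X_m\in A\}$ has a bounded density. For every $\delta>0$,*
$$\sup_{|u|\ge\delta,\ v\in\mathbb R}|\chi_A(u,v)|<\mathbb P\{X\in A\}.$$

**Proof.** By the Strichartz inequality [St], the operator $g\mapsto\int e^{iux+ivx^2}g(x)\,dx$ is bounded from $L^2(\mathbb R)$ to $L^6(\mathbb R^2)$. It is also bounded from $L^1$ to $L^\infty$, and hence from $L^r$ to $L^{3r'}$ by interpolation. This proves the first claim, and Fourier inversion gives the second. The third holds because $\chi_A^m$ is the Fourier transform of a non-negative integrable function. ∎

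Denote by $G_n(N)$ the event that at least $N$ of $X_1,\dots,X_n$ lie in $A$. For fixed $N$, its complement has probability at most $Ce^{-cn}$, and is empty when $A=\mathbb R$. We also use
$$R_n=1-\frac{W_n^2}n=\frac{Q_n}{V_n^2},\qquad Q_n=\min_{x\in\mathbb R}\sum_{i=1}^n(X_i-x)^2.\tag{2.6}$$

## 3. Gaussian Moments of Self-normalized Sums

Put $\psi_\beta(t)=\mathbb E\,e^{tX-\beta t^2X^2/2}$. Call $\beta>1$ *admissible* if (1.3) holds.

**Proposition 3.1.** *The admissible numbers form a half-line $(\beta_0,\infty)$ with $1\le\beta_0<\infty$.*

**Proof.** The function $e^{z-\beta z^2/2}$ is bounded by $e^{1/2}$ and equals $1+z-\frac{\beta-1}2z^2+O(|z|^3)$ for $|z|\le1$. By (2.1) and $\mathbb EX=0$,
$$\psi_\beta(t)=1-\Big(\frac{\beta-1}2+o(1)\Big)\,t^2\ell(1/|t|)\qquad(t\to0).\tag{3.1}$$
The function $\psi_\beta(t)$ is jointly continuous and decreases in $\beta$. It tends to zero as $|t|\to\infty$, and also as $\beta\to\infty$ with $t\ne0$.

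Hence, given $\beta_1>1$, inequality (1.3) holds for all $\beta\ge\beta_1$ outside a fixed compact subset of $\mathbb R\setminus\{0\}$. On this compact set it holds for large $\beta$ by Dini's theorem, and it persists under small changes of $\beta$. ∎

**Proposition 3.2.** *If $\beta$ is admissible and $|\gamma|\le3/2$, then*
$$\mathbb E\big[(V_n/b)^\gamma\,e^{W_n^2/(2\beta)};\ G_n(m)\big]\le C.$$

**Proof.** We omit the index $n$. Choose an admissible $\beta_1<\beta$ and write
$$M_t=e^{tS-\beta_1t^2V^2/2}=e^{W^2/(2\beta_1)}\,e^{-\beta_1V^2(t-t_*)^2/2},\qquad t_*=\frac W{\beta_1V}.$$
Consider the points $t$ at distance between $1/V$ and $2/V$ from $t_*$, on the side away from the origin. They satisfy $1\le|t|V\le2+|W|$. Therefore
$$\int|t|^{-1-\gamma}M_t\,1_{\{|t|V\ge1\}}\,dt\ \ge\ \frac{c\,V^\gamma e^{W^2/(2\beta_1)}}{(2+|W|)^{5/2}}\ \ge\ c\,V^\gamma e^{W^2/(2\beta)}.\tag{3.2}$$
We estimate $\mu(t)=\mathbb E[M_t;\,|t|V\ge1,\,G_n(m)]$ in three ranges.

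If $|t|\le1/b$, use $1_{\{|t|V\ge1\}}\le\sum_i\min(t^2X_i^2,1)$ and $\psi_{\beta_1}\le1$. By (2.4),
$$\mu(t)\le e^{1/2}\,n\,\mathbb E\min(t^2X^2,1)\le C(|t|b)^{7/4}.$$

If $1/b\le|t|\le\delta$, then $\mu(t)\le\psi_{\beta_1}(t)^n\le e^{-c|t|b}$ by (3.1) and (2.3).

If $|t|\ge\delta$, then $\psi_{\beta_1}(t)\le e^{-c}$. Hölder's inequality and (2.5) give $\mathbb E[e^{tX-\beta_1t^2X^2/2};X\in A]\le C|t|^{-1/r'}$. Summing over the choices of $m$ observations lying in $A$, we get
$$\mu(t)\le Cn^me^{-cn}\,|t|^{-m/r'}\le C(|t|b)^{-2}.$$

Thus $\mu(t)\le C\min\{(|t|b)^{7/4},(|t|b)^{-2}\}$, and $\int|t|^{-1-\gamma}\mu(t)\,dt\le Cb^\gamma$. It remains to take expectations in (3.2). ∎

## 4. A Preliminary Pointwise Bound

Fix an integer $K\ge2$ and put $N=Km$. Split $X_1,\dots,X_N$ into $K$ consecutive blocks of length $m$. Let $U$ be the smallest of the sums of squares of the blocks $2,\dots,K$. Since $\mathbb E|X|<\infty$, we have $\mathbb P\{U>x\}\le Cx^{-(K-1)/2}$. Hence
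$$\mathbb EU^s<\infty\qquad\text{if }K>2s+1.\tag{4.1}$$
Let $S',V',W',R',Q'$ be the statistics of the sample $X_{m+1},\dots,X_n$.

**Proposition 4.1.** *For any interval $B\subset(0,\infty)$, the measure $\mathbb P\{W_n\in dw,\ V_n\in B,\ G_n(N)\}$ has a density bounded almost everywhere by*
$$Cn^N\,\mathbb E[UV';\Omega_w].$$
*Here $\Omega_w$ is the event that $X_{m+1},\dots,X_N\in A$, that the interval $[V',\sqrt2\,V']$ meets $B$, and that*
$$|W'|\ge|w|-\sqrt m,\qquad R'\le2(1-w^2/n).\tag{4.2}$$

**Proof.** By symmetry, at the cost of a factor $Kn^N$, we may restrict to the event that $X_1,\dots,X_N\in A$ and $V_m^2\le U$. Condition on $X_{m+1},\dots,X_n$. By Lemma 2.2, the restricted law of $(S_n,V_n^2)$ has a density $q(x,y)\le C$, supported in
$$V'^2\le y\le V'^2+U\le2V'^2.$$
The corresponding density of $W_n$ is
$$\int1_B(\sqrt y)\,\sqrt y\ q(w\sqrt y,y)\,dy\le CUV'.$$
It vanishes outside $\Omega_w$. Indeed, $|S_n|\le|S'|+\sqrt m\,V_m$ gives $|W_n|\le|W'|+\sqrt m$. Also, $Q_n\ge Q'$ and $V_n^2\le2V'^2$ give $R_n\ge R'/2$. ∎

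## 5. Smoothness on Dyadic Scales

Take a smooth function $\rho\ge0$, supported in $[1/2,2]$, such that $\sum_\lambda\rho(z/\lambda)=1$ for $z>0$. Here and below, $\lambda$ runs over the integer powers of 2. Let $f_{n,\lambda}$ be the density of the measure
$$\mathbb E\big[\rho(V_n/(\lambda b));\ W_n\in dw,\ G_n(N)\big].$$
Given an integer $k\ge2$, fix a smooth function $\kappa$, supported in $[-1,1]$, with integral one and with vanishing moments of orders $1,\dots,k-1$. Put $\kappa_h(x)=h^{-1}\kappa(x/h)$.

**Proposition 5.1.** *The density $f_{n,\lambda}$ is continuous, and for $0<h\le1$,*
$$|f_{n,\lambda}(w)-(f_{n,\lambda}*\kappa_h)(w)|\le Ch^k(\lambda+2+|w|)^{k+3}+C\lambda^3e^{-cn}.\tag{5.1}$$

**Proof.** Let
$$\Phi(u,v)=\mathbb E\big[e^{iuS_n/b+ivV_n^2/b^2};G_n(N)\big]=\sum_{j\ge N}\binom nj\chi_A^j\,(\chi-\chi_A)^{n-j},$$
where the functions on the right are evaluated at $(u/b,v/b^2)$. Since $\binom nj\le n^m\binom{n-m}{j-m}$,
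$$|\Phi|\le n^m|\chi_A|^m\big(|\chi_A|+\mathbb P\{X\notin A\}\big)^{n-m}.$$
By Lemma 2.2, $\Phi$ is integrable and, with $\delta$ from Lemma 2.1,
$$\iint_{|u|>\delta b}|\Phi|\,du\,dv\le Ce^{-cn}.\tag{5.2}$$

Fourier inversion gives the continuous density
$$f_{n,\lambda}(w)=\frac1{(2\pi)^2}\iint\Phi(u,v)H(w;u,v)\,du\,dv,$$
where
$$H(w;u,v)=2\lambda^3\int z^2\rho(z)\,e^{-iuw\lambda z-iv\lambda^2z^2}\,dz.$$
Let $g(w)$ be the part of the double integral over $|u|\le\delta b$. By (5.2), $|f_{n,\lambda}-g|\le C\lambda^3e^{-cn}$. In view of Taylor's formula, it suffices to prove that
$$|g^{(k)}(w)|\le C(\lambda+1+|w|)^{k+3}.\tag{5.3}$$
We always have $|\partial_w^kH|\le C\lambda^{k+3}|u|^k$. Divide the strip $|u|\le\delta b$ into three regions.

*Region $|v|\le u^2$.* Lemma 2.1 gives $|\Phi|\le Ce^{-c|u|}+Ce^{-cn}$. Since $b\le n$, the contribution to (5.3) is at most $C\lambda^{k+3}$.

*Region $u^2<|v|<2|uw|/\lambda$.* Here $|u|<2|w|/\lambda$ and $|v|<4w^2/\lambda^2$. Using $|\Phi|\le1$, we get a contribution of at most $C|w|^{k+3}$.

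*Region $|v|>u^2$, $|v|\ge2|uw|/\lambda$.* On the support of $\rho$, the phase in $H$ has a first derivative of modulus at least $|v|\lambda^2/2$. Its second derivative has modulus $2|v|\lambda^2$. Repeated integration by parts yields
$$|\partial_w^kH|\le C\lambda^{k+3}|u|^k(1+|v|\lambda^2)^{-k-3}.$$
After integration over $|u|<|v|^{1/2}$, the contribution is at most
$$C\lambda^{k+3}\int|v|^{(k+1)/2}(1+|v|\lambda^2)^{-k-3}\,dv\le C.$$
These bounds also justify differentiation under the integral, and they prove (5.3). ∎

# Part II: Limit theorems

## 6. Non-uniform Local Limit Theorem

Theorem 1.4 follows from Proposition 3.1 and the case $A=\mathbb R$ of the next statement.

**Theorem 6.1.** *Let $X\in\mathcal N$, let $A$ satisfy (2.5), and let $\beta$ be admissible. There is $N\ge m$ such that, for large $n$, the measure $\mathbb P\{W_n\in dw,\ G_n(N)\}$ has a continuous density $\tilde f_n$, and*
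$$\sup_w\ e^{w^2/(2\beta)}\,|\tilde f_n(w)-\varphi(w)|\to0.$$

**Proof.** Put $a=1/(2\beta)$. Choose $\varepsilon>0$ such that $a+4\varepsilon=1/(2\beta_1)$ with $\beta_1$ admissible. Next choose $s\ge6$ with $(a+3\varepsilon)(1-1/s)\ge a+2\varepsilon$. Take $K>2s+1$ and $N=Km$. Write $\Lambda=\max(\lambda,1/\lambda)$.

Proposition 3.2 with $\gamma=\pm3/2$ and Markov's inequality give
$$\mathbb P\Big\{\frac\lambda4\le\frac{V_n}b\le4\lambda,\ |W_n|\ge|w|-\sqrt m,\ G_n(m)\Big\}\le C\Lambda^{-3/2}e^{-(a+3\varepsilon)w^2}.\tag{6.1}$$
We claim that, for all $\lambda$ and $w$,
$$f_{n,\lambda}(w)\le C\Lambda^{-1/8}e^{-(a+\varepsilon)w^2}.\tag{6.2}$$

Apply Proposition 4.1 with $B=[\lambda b/2,2\lambda b]$. The probability of $\Omega_w$ is bounded by (6.1) for a sample of size $n-m$. By Hölder's inequality and (4.1),
$$f_{n,\lambda}(w)\le Cn^N\lambda b\ \mathbb P(\Omega_w)^{1-1/s}\le Cn^{N+1}\Lambda^{-1/4}e^{-(a+2\varepsilon)w^2}.$$
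By continuity, the resulting bound holds for every $w$. It implies (6.2) when $\Lambda^{1/8}e^{\varepsilon w^2}\ge n^{N+1}$.

In the opposite case, $\Lambda$ and $e^{w^2}$ are bounded by a fixed power of $n$. Use Proposition 5.1 with
$$h=\Lambda^{-5/4}e^{-\varepsilon w^2},\qquad k\ge\max(13,1/\varepsilon).$$
By (6.1),
$$|(f_{n,\lambda}*\kappa_h)(w)|\le Ch^{-1}\Lambda^{-3/2}e^{-(a+3\varepsilon)w^2}=C\Lambda^{-1/4}e^{-(a+2\varepsilon)w^2}.$$
The first error term in (5.1) is at most
$$C\Lambda^{3-k/4}(3+|w|)^{k+3}e^{-k\varepsilon w^2}\le C\Lambda^{-1/4}e^{-w^2/2}.$$
The second is exponentially small in $n$, while the right side of (6.2) is at least a fixed negative power of $n$. Since $a+\varepsilon<1/2$, the claim follows. In particular, $\tilde f_n=\sum_\lambda f_{n,\lambda}$ is continuous.

For fixed $\lambda$ and $h$, relation (2.2) shows that
$$(f_{n,\lambda}*\kappa_h)(w)=\mathbb E\big[\kappa_h(w-W_n)\,\rho(V_n/(\lambda b));G_n(N)\big]\to\rho(1/\lambda)\,(\varphi*\kappa_h)(w)$$
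locally uniformly in $w$. Letting $n\to\infty$ and then $h\to0$ in (5.1), we obtain $f_{n,\lambda}\to\rho(1/\lambda)\varphi$ locally uniformly. By (6.2) we may sum over $\lambda$, so $\tilde f_n\to\varphi$ locally uniformly. Finally, (6.2) gives $e^{aw^2}\tilde f_n(w)\le Ce^{-\varepsilon w^2}$, which controls large $|w|$. ∎

## 7. Convergence in Relative Entropy

For a centered normal population, $W_n$ has the density
$$g_n(w)=c_n(1-w^2/n)^{(n-3)/2}\quad(|w|<\sqrt n),\qquad c_n\to(2\pi)^{-1/2}.$$
Since $T_n$ is an increasing function of $W_n$, each divergence of $T_n$ from $\tau_{n-1}$ equals the same divergence of the law of $W_n$ from $g_n$. Also $g_n\to\varphi$. By Pinsker's inequality and (1.2), every convergence in Theorems 1.1–1.3 therefore implies $X\in\mathcal N$.

To handle the complement of $G_n(N)$, we need a rough entropy bound. For any density $\pi$ and any $x_0$,
$$\int\pi(x)\log^+\frac1{|x-x_0|}\,dx\le2\int\pi\log^+\pi+C.\tag{7.1}$$
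This follows by integrating separately over the set where $\pi(x)\ge|x-x_0|^{-1/2}$ and over its complement.

**Lemma 7.1.** *Let $Y_1,\dots,Y_n$, $n\ge2$, be independent, with densities $\pi_i$ satisfying $\mathbb E|Y_i|+\int\pi_i\log^+\pi_i\le L$. Then their self-normalized sum $W$ satisfies $D(W\|Z)\le C_Ln$.*

**Proof.** Condition on $Y_2,\dots,Y_n$, with sum $x$ and sum of squares $y$. As a function of $Y_1$, the variable $W$ has at most two monotone branches. Its derivative is
$$J=\frac{y-xY_1}{V^3},\qquad V^2=Y_1^2+y.$$
The function $z\log^+z$ is convex. Changing variables on each branch and averaging over the conditioning, we find that the density $f$ of $W$ satisfies
$$\int f\log^+f\le\mathbb E\log^+\frac{2\pi_1(Y_1)}{|J|}.$$
Moreover,
$$\log^+\frac1{|J|}\le3V+\log^+\frac1{|x|}+\log^+\frac1{|Y_1-y/x|}.$$
We have $\mathbb EV\le nL$. The last two terms have bounded expectations by (7.1), applied to $Y_2$ and $Y_1$ respectively. Since $W^2\le n$,
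$$D(W\|Z)\le\int f\log^+f+\tfrac12\log2\pi+\tfrac n2\le C_Ln.\qquad∎$$

**Proof of Theorem 1.1.** It remains to derive b) and c) from a). Take $A=\{p\le M\}$ with $\mathbb P\{X\in A\}>0$, and any admissible $\beta$. Let $G=G_n(N)$ be as in Theorem 6.1.

The conditional density of $W_n$ given $G$ tends to $\varphi$ and has a Gaussian majorant. Its relative entropy thus tends to zero by dominated convergence.

If $G^c$ has positive probability, the conditional law of the sample given $G^c$ is a mixture of product measures. Each factor is the law of $X$ conditioned on $A$ or on its complement. By Lemma 7.1 and the convexity of relative entropy,
$$D(W_n\|Z)\le o(1)+Cn\,\mathbb P(G^c)\to0.$$
This is b).

For c), write $D(T_n\|\tau_{n-1})=D(W_n\|Z)+\mathbb E\log(\varphi/g_n)(W_n)$. Since $-\log(1-x)\le x+x^2$ on $[0,1/2]$,
$$\mathbb E\log\frac\varphi{g_n}(W_n)\le o(1)+\frac{\mathbb EW_n^4}{2n}+n\,\mathbb E\Big[\log\frac1{R_n};\,W_n^2>\frac n2\Big].\tag{7.2}$$
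Proposition 3.2, together with $W_n^2\le n$, gives $\mathbb EW_n^4\le C$ and $\mathbb P\{W_n^2>n/2\}\le Ce^{-cn}$. By (2.6),
$$\log\frac1{R_n}\le2\log^+V_n+\log2+2\min_{i\le3}\,\log^+\frac1{|X_{2i}-X_{2i-1}|}.$$
The three variables in the minimum are independent, and they are integrable by (7.1). Their minimum is therefore square integrable. Hence $\mathbb E\log^2R_n\le Cn$, and the last term in (7.2) tends to zero by Cauchy's inequality. ∎

## 8. Necessity Part in Theorems 1.2–1.3

From now on $\beta=\alpha/(\alpha-1)$. Put
$$\zeta(x)=\big(\sigma\sqrt e\ e^{-(\sigma-tx)^2/2}\big)^{1/\beta},\qquad\Psi_\beta(\sigma,t)=\mathbb E\,\zeta(X),$$
so that $\Psi_\beta(1,t)=\psi_\beta(t/\beta)$. We already know that $X\in\mathcal N$ is necessary. The next statement gives the rest. A different tilting argument for the equality case appears in [F-L], for lattice sums.

**Proposition 8.1.** *Let $X\in\mathcal N$, and suppose that $\Psi_\beta(\sigma,t)\ge1$ for some $\sigma\ge1$ and $t\ne0$. Then $\liminf D_\alpha(T_n\|\tau_{n-1})>0$. If $\sigma=1$, then also $\liminf D_\alpha(W_n\|Z)>0$.*

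**Proof.** Under $\tilde{\mathbb P}$, let the observations be independent with density $\zeta p/\Psi_\beta(\sigma,t)$. This density has all moments. Non-negativity of its relative entropy with respect to $p$ gives
$$0\le\beta\,\tilde{\mathbb E}\log\zeta(X)=\Big(\log\sigma+\frac{1-\sigma^2}2\Big)+\sigma t\,\tilde{\mathbb E}X-\frac{t^2}2\,\tilde{\mathbb E}X^2.$$
The bracket is non-positive, so $\tilde{\mathbb E}X\ne0$. Thus $x=\tilde{\mathbb E}X/(\tilde{\mathbb E}X^2)^{1/2}$ satisfies $0<|x|<1$.

By the central limit theorem, $W_n-x\sqrt n$ is tight under $\tilde{\mathbb P}$. Choose $L$ so that $I=[x\sqrt n-L,\,x\sqrt n+L]$ has $\tilde{\mathbb P}\{W_n\in I\}\ge1/2$.

Maximization over $t$ and then over $\sigma$ gives $\prod_i\zeta(X_i)\le R_n^{-n/(2\beta)}$. When $\sigma=1$, maximization over $t$ gives $\prod_i\zeta(X_i)\le e^{W_n^2/(2\beta)}$. Let $g=g_n$ for the first assertion and $g=\varphi$ for the second. In both cases, $\prod_i\zeta(X_i)\le Cg(W_n)^{-1/\beta}$ on $\{W_n\in I\}$. If $f_n$ is the density of $W_n$, then
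$$\frac12\le\mathbb E\Big[\prod_i\zeta(X_i);W_n\in I\Big]\le C\int_If_ng^{-1/\beta}\le C(2L)^{1/\beta}\Big(\int_If_n^\alpha g^{1-\alpha}\Big)^{1/\alpha}.$$
On the complement, Hölder's inequality gives
$$\int_{I^c}f_n^\alpha g^{1-\alpha}\ge\mathbb P\{W_n\notin I\}^\alpha\to1.$$
Hence $\liminf\int f_n^\alpha g^{1-\alpha}>1$. ∎

## 9. Sufficiency Part in Theorems 1.2–1.3

**Proof for Theorem 1.2.** Choose an admissible $\beta_1<\beta$. By Theorem 1.4, $f_n\to\varphi$ and $f_n(w)\le Ce^{-w^2/(2\beta_1)}$. Since $\alpha-1=\alpha/\beta$,
$$f_n^\alpha\varphi^{1-\alpha}\le C\exp\Big\{-\frac\alpha2\Big(\frac1{\beta_1}-\frac1\beta\Big)w^2\Big\}.$$
By dominated convergence, $\int f_n^\alpha\varphi^{1-\alpha}\to1$. ∎

Theorem 1.3 requires in addition a bound which remains effective near $w=\pm\sqrt n$.

**Lemma 9.1.** *Let $|x|p(x)$ be bounded, and let (1.4) hold. For every $z_0\in(0,1)$ there is $\beta_2\in(1,\beta)$ such that, for large $n$,*
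$$\mathbb P\{R_n\le z\}\le Cn^{3/2}z^{(n-1)/(2\beta_2)}\qquad(0<z\le z_0).$$

**Proof.** Put $\sigma_0=z_0^{-1/2}>1$. We first find $\beta_2<\beta$ such that
$$\Psi_{\beta_2}(\sigma,t)\le1\qquad(\sigma\ge\sigma_0,\ t\in\mathbb R).\tag{9.1}$$
For $t\ne0$, the density of $tX$ at $y$ is at most $C/|y|$. Splitting at $tX=\sigma/2$, we get $\mathbb E\,e^{-(\sigma-tX)^2/(2\beta)}\le C/\sigma$ for all $t$. Thus $\Psi_\gamma(\sigma,t)\to0$ as $\sigma\to\infty$, uniformly in $t$ and in $\gamma\in[\frac{1+\beta}2,\beta]$. For bounded $\sigma$ it also tends to zero uniformly as $|t|\to\infty$. On the remaining compact set we have $\Psi_\beta<1$, including at $t=0$ because $\sigma>1$. So (9.1) follows by continuity.

Now put $\sigma=z^{-1/2}$ and
$$F(t)=\sum_{i=1}^n(\sigma-tX_i)^2=\sigma^2nR_n+V_n^2\Big(t-\frac{\sigma W_n}{V_n}\Big)^2.$$
If $R_n\le z$, then $F(t)\le n+1$ on an interval whose measure under $dt/|t|$ is at least $1/(2\sigma\sqrt n)$. Therefore
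$$\mathbb P\{R_n\le z\}\le2\sigma\sqrt n\int\mathbb P\{F(t)\le n+1\}\,\frac{dt}{|t|}.$$
Let $\eta=(1+\sigma_0)/2$. For large $n$, the inequality $F(t)\le n+1$ forces $|\sigma-tX_i|\le\eta$ for some $i$. Applying the exponential Markov inequality and (9.1) to the other $n-1$ observations, we obtain
$$\mathbb P\{F(t)\le n+1\}\le Cn\,\sigma^{-(n-1)/\beta_2}\ \mathbb P\{|\sigma-tX|\le\eta\}.$$
It remains to note that
$$\int\mathbb P\{|\sigma-tX|\le\eta\}\,\frac{dt}{|t|}=\log\frac{\sigma+\eta}{\sigma-\eta}\le\frac C\sigma.\qquad∎$$

**Proof for Theorem 1.3.** Condition (1.4) implies that $\beta$ is admissible. Choose an admissible $\beta_1<\beta$, and $\delta>0$ with $\beta(1-\delta^2)>\beta_1$. For $|w|\le\delta\sqrt n$ we have $g_n(w)\ge c\,e^{-w^2/(2(1-\delta^2))}$. As above, dominated convergence gives
$$\int_{|w|\le\delta\sqrt n}f_n^\alpha g_n^{1-\alpha}\to1.$$

Now let $\delta\sqrt n<|w|<\sqrt n$, and put $z=1-w^2/n$. We use Proposition 4.1 with $A=\mathbb R$, $B=(0,\infty)$ and $K>2s+1$, where $s$ is a large integer.

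Let $Y$ be the $(s+1)$-th largest of $|X_{m+1}|,\dots,|X_n|$. Then $|S'|\le\sqrt s\,V'+nY$. On $\Omega_w$ we have $|W'|\ge\sqrt s+1$ for large $n$, and hence $V'\le nY$. Since $\mathbb P\{Y>y\}\le(n\,\mathbb E|X|/y)^{s+1}$, we have $\|Y\|_s\le Cn$. Hölder's inequality now gives, almost everywhere,
$$f_n(w)\le Cn^{N+2}\,\mathbb P(\Omega_w)^{1-2/s}.$$

By (4.2), on $\Omega_w$,
$$R'\le\min\big(2z,\ z+2\sqrt{m/n}\,\big)=z^{1-o(1)},$$
uniformly in $0<z\le1-\delta^2$. Indeed, one uses the first bound for $z\le n^{-1/4}$ and the second otherwise. Apply Lemma 9.1 with $z_0=1-\delta^2/2$, and choose $s$ so that $(1-2/s)/\beta_2>1/\beta$. We get
$$f_n(w)\le n^C z^{\,n/(2\beta)+cn}.$$
Consequently $f_n^\alpha g_n^{1-\alpha}\le n^C(1-\delta^2)^{cn}$ in this range, and its integral tends to zero. ∎

## 10. Examples and Counter-Examples

Let $X\in\mathcal N$ and $p\in L^r$ for some $r>1$. By Proposition 3.1, $D_\alpha(W_n\|Z)\to0$ exactly when $\alpha<\alpha_0$, where $\alpha_0=\beta_0/(\beta_0-1)\in(1,\infty]$.

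**Symmetric populations.** Here $\psi_\beta(t)=\mathbb E\cosh(tX)\,e^{-\beta t^2X^2/2}<1$ for $t\ne0$. Hence $\alpha_0=\infty$.

**Skewed populations.** If $\mathbb E|X|^3<\infty$, then
$$\psi_1(t)=1-\tfrac13t^3\,\mathbb EX^3+o(|t|^3).$$
When $\mathbb EX^3\ne0$, condition (1.3) therefore fails for $\beta$ close to 1, and $1<\alpha_0<\infty$. There is no convergence at $\alpha_0$ itself.

**Scale mixtures of normal laws.** For $X=Z$ and $y=1+t^2/\beta$ with $t\ne0$,
$$\Psi_\beta(\sigma,t)=(\sigma\sqrt e)^{1/\beta}\,y^{-1/2}e^{-\sigma^2/(2\beta y)}\le y^{\frac1{2\beta}-\frac12}<1.$$
Condition (1.4) is preserved under scaling and mixing. It thus holds for every scale mixture of centered normal laws.

In particular, for Laplace and logistic populations, and for Student populations with $\nu\ge2$ degrees of freedom, both $D_\alpha(W_n\|Z)$ and $D_\alpha(T_n\|\tau_{n-1})$ tend to zero for every finite $\alpha$. Under any non-random normalization, the sums of these variables have infinite Rényi divergence from $Z$ for all $n$ and all $\alpha>1$, by Proposition 4.1 of [B-C-G2]. For $\nu=2$ even their relative entropy is infinite.

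**Condition (1.4) is stronger than (1.3).** Fix $\alpha$, and let $X$ be uniform on $\{1-\eta\le|x|\le1+\eta\}$ with $0<\eta<2^{-\beta}$. By symmetry, $D_\alpha(W_n\|Z)\to0$. However, at $\sigma=t=1/\eta$,
$$\Psi_\beta(\sigma,t)\ge\tfrac12\,\eta^{-1/\beta}>1,$$
so $D_\alpha(T_n\|\tau_{n-1})$ does not tend to zero.

## References

[B] A. R. Barron. Entropy and the central limit theorem. *Ann. Probab.* 14 (1986), 336–342.

[B-R] P. Beckedorf, A. Rohde. Non-uniform bounds and Edgeworth expansions in self-normalized limit theorems. arXiv:2207.14402.

[B-G-T] N. H. Bingham, C. M. Goldie, J. L. Teugels. *Regular Variation.* Cambridge University Press, 1987.

[B-C-G1] S. G. Bobkov, G. P. Chistyakov, F. Götze. Rate of convergence and Edgeworth-type expansion in the entropic central limit theorem. *Ann. Probab.* 41 (2013), 2479–2512.

[B-C-G2] S. G. Bobkov, G. P. Chistyakov, F. Götze. Rényi divergence and the central limit theorem. *Ann. Probab.* 47 (2019), 270–323.

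[B-G] S. G. Bobkov, F. Götze. Central limit theorem for Rényi divergence of infinite order. *Ann. Probab.* 53 (2025), 453–477.

[C-S-W] M. Csörgő, B. Szyszkowicz, Q. Wang. Donsker's theorem for self-normalized partial sums processes. *Ann. Probab.* 31 (2003), 1228–1240.

[E] B. Efron. Student's t-test under symmetry conditions. *J. Amer. Statist. Assoc.* 64 (1969), 1278–1302.

[F-L] Z. Fu, J. Li. Central limit theorem in Rényi divergence for lattice random variables. arXiv:2608.16144.

[G-G-M] E. Giné, F. Götze, D. M. Mason. When is the Student t-statistic asymptotically standard normal? *Ann. Probab.* 25 (1997), 1514–1531.

[J-S-Z] B.-Y. Jing, Q.-M. Shao, W. Zhou. Saddlepoint approximation for Student's t-statistic with no moment conditions. *Ann. Statist.* 32 (2004), 2679–2711.

[L-M-R-S] B. F. Logan, C. L. Mallows, S. O. Rice, L. A. Shepp. Limit distributions of self-normalized sums. *Ann. Probab.* 1 (1973), 788–809.

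[P-K-L] V. H. de la Peña, M. J. Klass, T. L. Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* 32 (2004), 1902–1933.

[Sh] Q.-M. Shao. Self-normalized large deviations. *Ann. Probab.* 25 (1997), 285–328.

[St] R. S. Strichartz. Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations. *Duke Math. J.* 44 (1977), 705–714.
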